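# CHARACTERIZATIONS OF WAVELET FRAMES FROM A MULTIRESOLUTION ANALYSIS: A MARTINGALE APPROACH

Claude

*Autonomous unpublished manuscript*

**Abstract.**

We give necessary and sufficient conditions on the filters for finitely many functions from a multiresolution analysis to generate a wavelet frame. The frame need not be tight, no dual frame is supposed to exist, and no smoothness or decay is assumed. The upper frame bound holds exactly when the wavelet filter and a Green potential are bounded. The lower bound is decided by a Riccati iteration and the power boundedness of a transfer operator. We characterize Riesz bases in the same way, and show that every such frame has the same frame operator as a Riesz wavelet basis. The results hold for every expansive integer dilation and every finite multiplicity.

## Introduction.

Let $\phi$ be an *orthonormal scale function* on $\mathbf R$. Thus the integer translates of $\phi$ are an orthonormal basis of a space $V_0$, whose dilates $V_n=\{f(2^n\cdot):f\in V_0\}$ increase, with dense union and trivial intersection. Choose a row of functions $\psi=(\psi^1,\dots,\psi^L)$ in $V_1$. With $\hat f(\xi)=\int f(x)e^{-2\pi ix\xi}dx$, we have
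$$\hat\phi(2\xi)=\hat\phi(\xi)m(\xi),\qquad \hat\psi(2\xi)=\hat\phi(\xi)h(\xi),$$
where the *filters* $m$ and $h$ are measurable functions on $\mathbf T=\mathbf R/\mathbf Z$. The *affine system* $X(\psi)$ consists of the functions $\psi^\ell_{n,k}=2^{n/2}\psi^\ell(2^n\cdot-k)$. Put
$$Q_n(f)=\sum_{\ell,k}|\langle f,\psi^\ell_{n,k}\rangle|^2,\qquad Q(f)=\sum_{n\in\mathbf Z}Q_n(f).$$
The system is a *Bessel sequence* if $Q(f)\le b\|f\|^2$ for all $f\in L^2$. It is a *frame* if also $Q(f)\ge a\|f\|^2$ with $a>0$. A frame with a biorthogonal sequence is a *Riesz basis*.

Which pairs $m,h$ produce a frame?

For tight frames, where $a=b$, the answer is given by the extension principles of Ron and Shen [16], Chui, He, and Stöckler [5], and Daubechies, Han, Ron, and Shen [11]. These rest on an identity between the filters. For general frames there are sufficient conditions, beginning with those of Daubechies ([10], Chapter 3). There is also the dual Gramian criterion of [16], which asks for spectral bounds on an infinite matrix at almost every frequency.

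For Riesz bases, the basic theorem of Cohen, Daubechies, and Feauveau [7] assumes decay of $\hat\phi$ and of its dual. Cohen and Daubechies [6] found a transfer operator criterion for polynomial filters, and Han and Jia [13] treated filters with exponentially decaying coefficients. In these arguments, as in Dahmen's general theory [9], some positive smoothness is used to sum over the scales. The problem of recognizing the Riesz wavelets in $V_1$ for an arbitrary multiresolution analysis was considered by Zalik [20].

Our purpose is to answer the question without any restriction on the filters. The point of departure is the paper of Dobrić, Gundy, and Hitczenko [12], who studied orthonormality for nonsmooth filters by regarding $|m|^2$ as a transition probability. From this viewpoint, a function in $L^2$ becomes a martingale, and $Q$ becomes a square function with a drift. Martingale inequalities then take the place of smoothness.

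The criterion has consequences even for smooth filters. Under mild hypotheses, a single wavelet generates a Riesz basis when a certain eigenvalue is less than one, fails to generate a frame when it equals one, and generates an overcomplete frame when it exceeds one.

We describe the dyadic case first. However, we write $B=2$ for the dilation, $q=2$ for the number of preimages of a point of $\mathbf T$ under $B$, and $r=1$ for the number of scale functions. We also keep all products in their matrix order. In this form the proofs apply unchanged to the multidimensional case, stated in the last section.

## The probabilistic approach.

Relations between functions on $\mathbf T$ are understood almost everywhere, and $1$ also denotes an identity matrix.

*The coefficients.* For $\xi\in\mathbf T$, let $\eta_1,\dots,\eta_q$ be the solutions of $B\eta=\xi$, labelled measurably. If $\mu$ is a filter with $r$ rows, let $\boldsymbol\mu(\xi)$ be the matrix with $qr$ rows obtained by stacking $\mu(\eta_1),\dots,\mu(\eta_q)$. Every measurable matrix function with $qr$ rows arises in this way. Orthonormality of $\phi$ gives $\mathbf m^*\mathbf m=1$.

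For $f\in L^2$ and $n\in\mathbf Z$, define
$$c_n(\xi)=\sum_k\hat\phi(\xi+k)^*\hat f(B^n(\xi+k)),\qquad d_n(\xi)=\sum_k\hat\psi(\xi+k)^*\hat f(B^n(\xi+k)).$$
Let $u_n(\xi)$ be the stack of the vectors $c_{n+1}(\eta_i)$. Since $\xi+\mathbf Z$ is the disjoint union of the sets $B(\eta_i+\mathbf Z)$, the two-scale equations give
$$c_n=\mathbf m^*u_n,\qquad d_n=\mathbf h^*u_n.\tag{1}$$

Write $\|c\|_n^2=q^n\int_{\mathbf T}|c|^2$, and let $E_n$ be the orthogonal projection onto $V_n$. The map $f\mapsto c_n$ vanishes on $V_n^\perp$ and carries $V_n$ onto $L^2(\mathbf T,\mathbf C^r)$. By Parseval's identity,
$$\begin{gathered}\|c_n\|_n=\|E_nf\|,\qquad \|u_n\|_n=\|E_{n+1}f\|,\qquad \|d_n\|_n^2=Q_n(f),\\ \|u_n-\mathbf mc_n\|_n=\|(E_{n+1}-E_n)f\|.\end{gathered}\tag{2}$$
Notice that $Q_n(f)$ depends only on $E_{n+1}f$.

*The Green potential.* The transfer operator of an $r\times r$ filter $\mu$ is
$$T_\mu Y(\xi)=\sum_{B\eta=\xi}\mu(\eta)^*Y(\eta)\mu(\eta).$$
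If $u_j=\boldsymbol\mu c_j$ for $n\le j<n+k$, then for $Y\ge0$,
$$q^{n+k}\int\langle Yc_{n+k},c_{n+k}\rangle=q^n\int\langle (T_\mu^kY)c_n,c_n\rangle.\tag{3}$$
We say that $\mu$ satisfies *condition* (R) if
$$\sup_{n\ge0}\|T_\mu^n1\|_\infty<\infty.\tag{R}$$
Set
$$\alpha=\mathbf m^*\mathbf h,\qquad G=\sum_{n\ge0}T_m^n(\alpha\alpha^*).$$
If $f\in V_n$, then $u_j=\mathbf mc_j$ and $d_j=\alpha^*c_j$ for all $j\ge n$. Therefore
$$\sum_{j\ge n}Q_j(f)=q^n\int\langle Gc_n,c_n\rangle,\qquad f\in V_n.\tag{4}$$

In the scalar case, let $\xi_0=\xi,\xi_1,\dots$ be the Markov chain of [12], which moves from a point to its preimage $\eta$ with probability $|m(\eta)|^2$. Then
$$G(\xi)=\mathbf E_\xi\sum_{n\ge0}|\alpha(\xi_n)|^2.$$
If $m\ne0$ a.e., the first equation in (1) says that $c_n(\xi_n)/\prod_{j=1}^nm(\xi_j)$ is a martingale. If also $\mathbf m^*\boldsymbol\mu=1$, condition (R) says that the complex martingale $\prod_{j=1}^n\mu(\xi_j)/m(\xi_j)$ is bounded in $L^2$, uniformly in the starting point. It is thus a reverse Hölder condition.

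*The Riccati iteration.* Suppose that $h$ and $G$ are bounded. For a bounded function $Y\ge0$, put
$$M_Y(\xi)=\mathbf h(\xi)\mathbf h(\xi)^*+\operatorname{diag}\big(Y(\eta_1),\dots,Y(\eta_q)\big),$$
and define $\mathcal RY$ by the finite-dimensional minimization
$$\langle \mathcal RY(\xi)x,x\rangle=\min\{\langle M_Y(\xi)u,u\rangle:\ \mathbf m(\xi)^*u=x\}.\tag{5}$$
Equivalently, $\mathcal RY=\lim_{\epsilon\downarrow0}(\mathbf m^*(M_Y+\epsilon)^{-1}\mathbf m)^{-1}$.

The map $\mathcal R$ preserves order. The choice $u=\mathbf mx$ shows that $\mathcal RG\le\alpha\alpha^*+T_mG=G$. Hence the iterates $\mathcal R^kG$ decrease, and we may define
$$\Theta=\lim_{k\to\infty}\mathcal R^kG,\qquad M=M_\Theta.$$
Interchanging two infima gives $\mathcal R\Theta=\Theta$.

Consider the nondegeneracy condition: for some $\delta>0$ and almost every $\xi$,
$$\langle M(\xi)u,u\rangle\ge\delta|u|^2\quad\text{whenever }\mathbf m(\xi)^*u=0.\tag{N}$$
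Under (N), the minimum in (5) for $Y=\Theta$ is attained at a unique point $u=\tilde{\mathbf m}x$. We call $\tilde m$ the *optimal filter*. It is bounded, because $\delta|u-\mathbf mx|^2\le4\langle M\mathbf mx,\mathbf mx\rangle$.

Here is the principal result.

**THEOREM 1.** (i) *$X(\psi)$ is a Bessel sequence if and only if $h$ and $G$ are bounded.*

(ii) *Let $L=(q-1)r$. Then $X(\psi)$ is a Riesz basis if and only if the square matrix $(\mathbf m,\mathbf h)$ is bounded with bounded inverse, and the filter $\tilde m$ defined by*
$$\mathbf m^*\tilde{\mathbf m}=1,\qquad \mathbf h^*\tilde{\mathbf m}=0$$
*satisfies* (R). *The dual basis is then an affine system.*

(iii) *For any $L$, the system $X(\psi)$ is a frame if and only if $h$ and $G$ are bounded,* (N) *holds, and the optimal filter satisfies* (R). *In that case there is a row $\gamma$ of $(q-1)r$ functions in $V_1$ such that $X(\gamma)$ is a Riesz basis and*
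$$\sum_{\ell,n,k}|\langle f,\psi^\ell_{n,k}\rangle|^2=\sum_{\ell,n,k}|\langle f,\gamma^\ell_{n,k}\rangle|^2\qquad\text{for all }f\in L^2.$$

**Remark 1.** The canonical dual of an affine frame need not be an affine system (see [3]). Nevertheless, if $S$ is the frame operator in (iii), then $S^{-1}$ is the frame operator of an affine system, namely the basis $X(\tilde\gamma)$ dual to $X(\gamma)$. Thus every such frame has the reconstruction formula
$$f=\sum_{\ell,n,k}\langle Sf,\tilde\gamma^\ell_{n,k}\rangle\tilde\gamma^\ell_{n,k}.$$

**Remark 2.** Part (ii) assumes neither the existence of a dual scale function nor a Bessel inequality for either system. These are consequences of (R). Its proof also shows that a Riesz basis must have $L\le(q-1)r$, so for $q=2$, $r=1$ there is no other case to consider.

## A square function inequality.

Our estimates come from inserting a parameter on which each term depends rationally, and then extrapolating. This device is taken from the proof of the matrix Carleson embedding theorem by Culiuc and Treil [8], who credit the use of a parameter to Nazarov.

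**LEMMA 1.** *Let $R(t)=p(t)/\prod_{i=1}^n(1+t\lambda_i)$, where $-1\le\lambda_i\le1$ and $p$ is a polynomial of degree at most $n$ with values in a Hilbert space. Then*
$$\|R(0)\|^2\le C_n\int_{1/4}^{1/2}\|R(t)\|^2dt.$$
*If $|\lambda_i|\ge\delta>0$ for all $i$, the same inequality holds for $\|R(\infty)\|^2$, with constant $C_n\delta^{-2n}$.*

**Proof.** All norms on the scalar polynomials of degree at most $n$ are equivalent. Applying this to each coordinate, we see that every coefficient $p_j$ of $p$ satisfies $\|p_j\|^2\le C_n'\int_{1/4}^{1/2}\|p\|^2$. On this interval, $\|p\|\le(3/2)^n\|R\|$. Finally, $R(0)=p_0$ and $R(\infty)=p_n/\prod\lambda_i$. ∎

Let $\Omega$ be a countable set, with finite partitions $\mathcal D_0,\mathcal D_1,\dots$, each refining the preceding one. An increasing sequence of subspaces $U_n\subset\ell^2(\Omega)$ is *adapted, of rank $r$*, if
$$U_n=\bigoplus_{I\in\mathcal D_n}U_I,\qquad U_I\subset\ell^2(I),\quad\dim U_I=r.$$

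**THEOREM 2.** *Let $U_n$ and $\tilde U_n$ be adapted, of rank $r$. Suppose that the orthogonal projection of each $f\in\tilde U_n$ onto $U_n$ has norm at least $\delta\|f\|$, with $\delta>0$ independent of $n$. Let $P_n$ be the projection onto $\tilde U_n$ with kernel $U_n^\perp$, and let $\Delta_n=P_{n+1}-P_n$. Then*
$$\sum_{n\ge0}\big(\|\Delta_nf\|^2+\|\Delta_n^*f\|^2\big)\le C_r\delta^{-8r}\|f\|^2.$$

Related scalar results under reverse Hölder conditions are due to Pereyra [15] and to Choulli, Krawczyk, and Stricker [4]. For matrix weights, see Treil and Volberg [17].

**Proof of Theorem 2.** We work in $\ell^2(\Omega)\oplus\ell^2(\Omega)$, with the involution $J(f,f')=(f',f)$. Let $\mathcal E_n$ be the orthogonal projection onto $\tilde U_n\oplus U_n$, and let $J_n$ be the restriction of $\mathcal E_nJ$ to this space.

The operator $J_n$ is a direct sum of self-adjoint blocks $J_I$, $I\in\mathcal D_n$, each of dimension $2r$. The eigenvalues of $J_I$ are plus and minus the singular values of the orthogonal projection from $\tilde U_I$ to $U_I$. Their moduli therefore lie in $[\delta,1]$.

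For $0\le t\le1/2$, the form $\langle(1+tJ)F,F\rangle$ lies between $\frac12\|F\|^2$ and $\frac32\|F\|^2$. In the corresponding inner product, the orthogonal projection onto $\tilde U_n\oplus U_n$ is
$$\Pi_n(t)=(1+tJ_n)^{-1}\mathcal E_n(1+tJ).$$
These spaces increase, so Bessel's inequality gives
$$\sum_n\|(\Pi_{n+1}(t)-\Pi_n(t))F\|^2\le3\|F\|^2,\qquad0\le t\le1/2.\tag{6}$$

As a rational function of $t$, $\Pi_n(t)$ has the value $J_n^{-1}\mathcal E_nJ$ at infinity. If this operator sends $(f,f')$ to $(g,g')$, then $(g,g')\in\tilde U_n\oplus U_n$, $f-g\perp U_n$, and $f'-g'\perp\tilde U_n$. In other words,
$$\Pi_n(\infty)=P_n\oplus P_n^*.$$

Now let $I'\in\mathcal D_{n+1}$ be contained in $I\in\mathcal D_n$. By Cramer's rule, the restriction of $(\Pi_{n+1}(t)-\Pi_n(t))F$ to $I'$ is a polynomial of degree at most $4r$, divided by $\det(1+tJ_I)\det(1+tJ_{I'})$. Apply Lemma 1 at infinity, sum over $I'$ and $n$, and use (6) with $F=(f,f)$. This proves the theorem. ∎

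We turn to the three parts of Theorem 1.

## Proof of (i).

Suppose that $Q(f)\le b\|f\|^2$. As $f$ ranges over $V_1$, the function $u_0$ ranges over $L^2(\mathbf T,\mathbf C^{qr})$. Hence $\mathbf h\mathbf h^*\le b$, by (1) and (2). Also $G\le b$, by (4).

For the converse we adapt the argument of [8]. After multiplying $\psi$ by a constant, we may assume that $G\le1$. Write
$$d_n=\alpha^*c_n+\mathbf h^*(u_n-\mathbf mc_n).$$
By (2), the squared norms of the second terms have sum at most $\|\mathbf h\|_\infty^2\|f\|^2$. To estimate the first terms, fix $t>0$ and put
$$y_n=(1+tG)^{-1}c_n,\qquad\beta_n=\langle y_n,c_n\rangle.$$
For a positive definite matrix $Y$ and any vectors $c,z$,
$$\langle Y^{-1}c,c\rangle\ge2\operatorname{Re}\langle c,z\rangle-\langle Yz,z\rangle.$$
We use this with $Y=1+tG(\eta)$, $c=c_{n+1}(\eta)$, and $z=m(\eta)y_n(\xi)$, and sum over the preimages $\eta$ of $\xi$. Since $T_m1=1$ and $T_mG=G-\alpha\alpha^*$, we obtain
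$$\sum_{B\eta=\xi}\beta_{n+1}(\eta)\ge2\operatorname{Re}\langle c_n,y_n\rangle-\langle(1+tT_mG)y_n,y_n\rangle=\beta_n+t|\alpha^*y_n|^2.$$
Multiply by $q^n$ and integrate. The resulting inequalities telescope, and $0\le q^n\int\beta_n\le\|f\|^2$. Thus
$$t\sum_{n\in\mathbf Z}\|\alpha^*(1+tG)^{-1}c_n\|_n^2\le\|f\|^2.$$
For each $n$ and $\xi$, Lemma 1 applies to $\alpha^*(1+tG)^{-1}c_n$, with denominator $\det(1+tG)$. Evaluating at zero gives $\sum_n\|\alpha^*c_n\|_n^2\le C_r\|f\|^2$, as required. ∎

## Proof of (ii).

Let
$$\mathcal N_n=\{f\in L^2:Q_j(f)=0\text{ for all }j\ge n\}.$$
These spaces are dilates of one another. For $n\ge0$ they are invariant under integer translations.

*Sufficiency.* Suppose that $T_{\tilde m}^k1\le C^2$ for all $k$. Given $f$ and $n$, let $f_n=E_nf$. For $j\ge n$, define $f_{j+1}\in V_{j+1}$ from $f_j$ by the rule $u_j=\tilde{\mathbf m}c_j$. We call this sequence the *continuation* of $f_n$.

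Since $\mathbf m^*\tilde{\mathbf m}=1$, we have $E_jf_{j+1}=f_j$. By (3), $\|f_j\|\le C\|E_nf\|$. So the continuation is bounded and has orthogonal increments, and it converges to a limit $P_nf$. We have
$$E_nP_n=E_n,\qquad\|P_nf\|\le C\|E_nf\|,\qquad P_nf\in\mathcal N_n,\tag{7}$$
the last because $\mathbf h^*\tilde{\mathbf m}=0$. By construction, $P_nP_j=P_{\min(n,j)}$ and $\ker P_n=V_n^\perp$.

To apply Theorem 2, fix $\xi$ and restrict Fourier transforms to $\Omega=\xi+\mathbf Z$. We discard a null set, so that our hypotheses hold at all iterated preimages of $\xi$. The cells of $\mathcal D_n$ are the sets
$$I=B^n(\eta+\mathbf Z),\qquad B^n\eta=\xi\text{ in }\mathbf T.$$
For $x\in\mathbf C^r$, let $x_I$ be the function equal to $\hat\phi(B^{-n}\cdot)x$ on $I$ and zero elsewhere. The map $x\mapsto x_I$ is an isometry onto a space $U_I$, and
$$x_I=\sum_{I'}(m(\eta')x)_{I'},$$
where $I'$ runs over the cells of $\mathcal D_{n+1}$ in $I$, and $\eta'$ corresponds to $I'$. Hence the spaces $U_n=\bigoplus U_I$ are adapted, of rank $r$. On $\ell^2(\Omega)$, the operator $E_n$ acts as the orthogonal projection onto $U_n$.

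The continuation replaces $x_I$ by $\sum_{I'}(\tilde m(\eta')x)_{I'}$, and so on. Its limit is supported in $I$, has norm at most $C|x|$, and has orthogonal projection $x_I$ on $U_I$. These limits form a space $\tilde U_I$ of dimension $r$, and $\tilde U_I\subset\bigoplus_{I'}\tilde U_{I'}$. Thus $P_n$ acts on $\ell^2(\Omega)$ as the projection in Theorem 2, with $\delta=1/C$.

Integrating in $\xi$, and then using dilation invariance to include the negative indices, we find that $\Delta_n=P_{n+1}-P_n$ satisfies
$$\sum_{n\in\mathbf Z}\big(\|\Delta_nf\|^2+\|\Delta_n^*f\|^2\big)\le K\|f\|^2.\tag{8}$$

By (7), $P_nf\to0$ as $n\to-\infty$. The $P_n^*$ are uniformly bounded projections onto $V_n$, so $P_n^*f\to f$ as $n\to\infty$. Since $\Delta_n^2=\Delta_n$,
$$\|f\|^2=\sum_n\langle\Delta_nf,f\rangle=\sum_n\langle\Delta_nf,\Delta_n^*f\rangle.$$
With (8) and the Cauchy–Schwarz inequality, this gives $\sum_n\|\Delta_nf\|^2\asymp\|f\|^2$.

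The function $\Delta_nf$ has $c_n=0$, and it has the same $d_n$ as $f$. It is also fixed by $P_{n+1}$. By (7), (1), and the bounds on $(\mathbf m,\mathbf h)$,
$$\|\Delta_nf\|^2\asymp\|E_{n+1}\Delta_nf\|^2\asymp Q_n(f).$$
Therefore $X(\psi)$ is a frame.

Finally, choose $f^\ell\in V_1$ with $c_0=0$ and with $d_0$ identically equal to the $\ell$th coordinate vector. Put $\tilde\psi^\ell=P_1f^\ell$. The integer translates of $\tilde\psi$ lie in $\mathcal N_1\cap V_0^\perp$ and are biorthogonal to those of $\psi$. Hence $X(\tilde\psi)$ is biorthogonal to $X(\psi)$, which is therefore a Riesz basis.

*Necessity.* We use a dimension count; compare Kim, Kim, and Lim [14] and Bownik [2], on the existence of a dual wavelet. Let $X(\psi)$ be a Riesz basis with bounds $a,b$. Then $h$ is bounded, by (i). For $f\in\mathcal N_0$,
$$a\|f\|^2\le\sum_{j<0}Q_j(E_0f)\le b\|E_0f\|^2.\tag{9}$$
Thus the functions $c_0$ arising from $\mathcal N_0$ form a closed subspace of $L^2(\mathbf T,\mathbf C^r)$, invariant under multiplication by characters. Such a subspace consists of all square integrable sections of a measurable family of subspaces $\mathcal K(\xi)\subset\mathbf C^r$ (see [1]). Let $\nu(\xi)=\dim\mathcal K(\xi)$.

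If $f\in\mathcal N_1$, then $u_0(\xi)\in\bigoplus_i\mathcal K(\eta_i)$, by dilation. Consider the pairs $(c_0,d_0)=(\mathbf m^*u_0,\mathbf h^*u_0)$ arising from such $f$. They include $(c,0)$ for every section $c$ of $\mathcal K$. Their second components are arbitrary, because $X(\psi)$ is a Riesz basis. Consequently
$$\sum_{B\eta=\xi}\nu(\eta)\ge\nu(\xi)+L.$$
Integration gives $(q-1)\int\nu\ge L$. Since $\nu\le r$ and $L=(q-1)r$, it follows that $\nu=r$ a.e.

So multiplication by $(\mathbf m,\mathbf h)^*$ maps $L^2(\mathbf T,\mathbf C^{qr})$ onto itself. This square matrix therefore has a bounded inverse. Moreover, every $c_0$ comes from some $f\in\mathcal N_0$, and this $f$ satisfies $u_j=\tilde{\mathbf m}c_j$ for $j\ge0$. By (3) and (9), $T_{\tilde m}^n1\le b/a$ for all $n$. ∎

## Proof of (iii).

By (i), we may assume throughout that $h$ and $G$ are bounded, and that $Q(f)\le b\|f\|^2$. We complete the square, as in the theory of least squares control (Willems [19]). Set
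$$N=M-\mathbf m\Theta\mathbf m^*.$$
Since $\mathcal R\Theta=\Theta$, we have $N\ge0$, and $N$ annihilates the minimizers in (5) for $Y=\Theta$. Define
$$N_n(f)=q^n\int\langle Nu_n,u_n\rangle,\qquad\theta_n(f)=q^n\int\langle\Theta c_n,c_n\rangle.$$
By (1), $N_n=Q_n+\theta_{n+1}-\theta_n$.

As $n\to-\infty$, we have $\theta_n(f)\le\|G\|_\infty\|E_nf\|^2\to0$. As $n\to\infty$, (4) gives
$$\theta_n(f)\le\sum_{j\ge n}Q_j(E_nf)\le2\sum_{j\ge n}Q_j(f)+2b\|f-E_nf\|^2\to0.$$
Therefore
$$\sum_{j<n}N_j(f)=\sum_{j<n}Q_j(f)+\theta_n(f),\qquad\sum_{j\in\mathbf Z}N_j(f)=Q(f).\tag{10}$$

*Sufficiency.* Assume (N), and (R) for the optimal filter $\tilde m$. Let $\mathbf w$ be a measurable matrix whose $(q-1)r$ columns are an orthonormal basis of $\ker\mathbf m^*$. Then $\mathbf w^*N\mathbf w\ge\delta$, so
$$\mathbf g=N\mathbf w(\mathbf w^*N\mathbf w)^{-1/2}$$
is bounded. The matrices $\mathbf g\mathbf g^*$ and $N$ agree on $\ker\mathbf m^*$, and both vanish on the range of $\tilde{\mathbf m}$. These spaces are complementary, so
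$$\mathbf g\mathbf g^*=N,\qquad\mathbf g^*\tilde{\mathbf m}=0.$$
For any $u$, the vector $u-\tilde{\mathbf m}\mathbf m^*u$ lies in $\ker\mathbf m^*$. Hence
$$|u|\le\|\tilde{\mathbf m}\|_\infty|\mathbf m^*u|+\delta^{-1/2}|\mathbf g^*u|,$$
and $(\mathbf m,\mathbf g)$ has a bounded inverse.

Define $\gamma$ by $\hat\gamma(B\xi)=\hat\phi(\xi)g(\xi)$. By (ii), $X(\gamma)$ is a Riesz basis. By (10), it has the same quadratic form as $X(\psi)$. In particular, $X(\psi)$ is a frame.

*Necessity.* We first show that for all $k\ge0$, $n\in\mathbf Z$, and $f\in L^2$,
$$\inf\Big\{\sum_{j\ge n}Q_j(f'):\ E_nf'=E_nf\Big\}\le q^n\int\langle(\mathcal R^kG)c_n,c_n\rangle.\tag{11}$$
For $k=0$, take $f'=E_nf$ and use (4).

Suppose that (11) holds for $k$, and let $Y=\mathcal R^kG$. For $\epsilon>0$, let $u(\xi)$ minimize $\langle(M_Y+\epsilon)u,u\rangle$ subject to $\mathbf m^*u=c_n$. This function is measurable and square integrable. It is therefore the coefficient $u_n$ of some $f''\in V_{n+1}$ with $E_nf''=E_nf$. Apply the inductive hypothesis to $f''$ at level $n+1$. It shows that the left side of (11) is at most
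$$q^n\int\langle(M_Y+\epsilon)u,u\rangle.$$
As $\epsilon\downarrow0$, this decreases to $q^n\int\langle(\mathcal RY)c_n,c_n\rangle$. The induction is complete.

Now let $a>0$ be a lower frame bound. If $E_nf'=E_nf$, then
$$a\|E_nf\|^2\le a\|f'\|^2\le\sum_{j<n}Q_j(f)+\sum_{j\ge n}Q_j(f').$$
Take the infimum over $f'$, let $k\to\infty$ in (11), and use (10). We obtain
$$a\|E_nf\|^2\le\sum_{j<n}N_j(f).\tag{12}$$

For $n=1$ and $f\in V_1\ominus V_0$, only the term $j=0$ remains, and $u_0$ is an arbitrary section of $\ker\mathbf m^*$. This gives (N), with $\delta=a$. The optimal filter $\tilde m$ is therefore defined and bounded.

Let $f_0\in V_0$, and let $f_n$ be its continuation by $\tilde m$. Since $N\tilde{\mathbf m}=0$, we have $N_j(f_n)=0$ for $0\le j<n$. By (12) and (10),
$$a\|f_n\|^2\le\sum_{j<0}N_j(f_0)\le b\|f_0\|^2.$$
In view of (3), this says that $T_{\tilde m}^n1\le b/a$. The proof of Theorem 1 is complete. ∎

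**Remark 3.** If $a=b=1$, then $X(\gamma)$ is orthonormal and equal to its dual. Hence $\gamma\perp V_0$ and $N=1-\mathbf m\mathbf m^*$. Conversely, this equation gives $Q(f)=\|f\|^2$, by (10). It can be written
$$\mathbf h\mathbf h^*+\mathbf m(1-\Theta)\mathbf m^*=\operatorname{diag}\big(1-\Theta(\eta_i)\big),$$
which is the identity of the oblique extension principle of [5] and [11].

## Smooth filters.

In this section $B=2$ and $r=L=1$. Assume that $m$ and $h$ are $C^\infty$, that $m$ vanishes exactly at $1/2$, and that $h$ vanishes exactly at $0$, to a finite order $p$. Assume also that
$$\omega(\eta)=m(\eta)h(\eta+\tfrac12)-m(\eta+\tfrac12)h(\eta)$$
has no zero. The filter in Theorem 1(ii) is then $\tilde m(\eta)=\overline{h(\eta+\frac12)/\omega(\eta)}$. We have
$$|\tilde m(0)|=1,\qquad|\tilde m(\eta)|^2=\cos^{2p}(\pi\eta)\,W(\eta),$$
with $W$ smooth and strictly positive.

By Ruelle's theorem (see [18]), the operator $Y\mapsto\sum_{2\eta=\xi}W(\eta)Y(\eta)$ on $C(\mathbf T)$ has a strictly positive eigenfunction $v_0$, whose eigenvalue $\lambda$ is the spectral radius. Put $\rho=4^{-p}\lambda$ and $v(\xi)=\sin^{2p}(\pi\xi)v_0(\xi)$. Then $v$ vanishes only at $0$, and
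$$T_{\tilde m}v=\rho v.$$

**THEOREM 3.** *If $\rho<1$, then $X(\psi)$ is a Riesz basis. If $\rho=1$, it is not a frame. If $\rho>1$, it is a frame but not a Riesz basis.*

The threshold for Riesz bases is of the kind found in [6] and [13]. The additional information concerns frames.

**Proof of Theorem 3.** Represent $\mathbf T$ by $[-\frac12,\frac12)$, and put $\sigma(\xi)=|\xi|$. Let $\chi$ be the indicator of the complement of $[-\frac14,\frac14)$. For $\mu=m$ or $\mu=\tilde m$, set $\tau_0=1$ and $\tau_j=T_\mu^j\chi$ for $j\ge1$.

Classify the paths of preimages $\xi_0,\dots,\xi_n$ by the last $j\ge1$ with $\chi(\xi_j)=1$, taking $j=0$ if there is none. For $i>j$ we have $\xi_i=2^{j-i}\xi_j$. So $\prod_{i>j}|\mu(\xi_i)|^2$ lies between two positive constants, and
$$T_\mu^n1\asymp\sum_{j=0}^n\tau_j,\qquad T_\mu^n\sigma^2\le C\sum_{j=0}^n4^{j-n}\tau_j.\tag{13}$$

For $\mu=m$, the first relation shows that $\sum_j\tau_j$ is bounded. Since $\alpha$ is smooth and $\alpha(0)=0$, we have $|\alpha|\le C\sigma$. The second relation now shows that $G$ is bounded, so $X(\psi)$ is a Bessel sequence. The partial sums of $G$ satisfy $G_{n+1}(\xi)\le C\xi^2+G_n(\xi/2)$, and so in fact $G\le C\sigma^2$.

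If $\rho<1$, then (R) follows from (13) with $\mu=\tilde m$, because $\chi\le Cv$. Conversely, suppose that (R) holds, and let $f=P_0\phi$. By (3) and the Cauchy–Schwarz inequality,
$$\rho^n\int v=\|v^{1/2}c_n\|_n^2\le\int_{\mathbf R}v(2^{-n}\xi)|\hat f(\xi)|^2d\xi\to0.$$
Thus (R) is equivalent to $\rho<1$. By Theorem 1(ii), this settles the assertions about Riesz bases.

Suppose that $\rho=1$ and that $X(\psi)$ is a frame. Apply the frame inequalities to the continuation $f_n$ of an arbitrary $f_0\in V_0$. By (3) and (4),
$$a\,T_{\tilde m}^n1\le b+T_{\tilde m}^nG.$$
Since $G\le C\sigma^2$, we have $G\le a/2+C'v$. Hence $(a/2)T_{\tilde m}^n1\le b+C'v$. This is (R), a contradiction.

Finally, let $\rho>1$. For $f\in L^2$, consider the bounded sequences
$$t_n=\|v^{1/2}c_n\|_n,\qquad s_n=\|\sigma c_n\|_n,\qquad e_n=\|d_n\|_n.$$
Since $|u_n-\tilde{\mathbf m}c_n|\le C|d_n|$ and $T_{\tilde m}v=\rho v$, we have
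$$\rho^{1/2}t_n\le t_{n+1}+Ce_n.$$
Iterating toward $+\infty$ and using Young's inequality gives $\sum t_n^2\le C\sum e_n^2$.

Choose $\epsilon<1/4$ so that $|m|\ge2/3$ on $[-\epsilon,\epsilon]$. On this interval, (1) gives
$$\sigma(\eta)|c_{n+1}(\eta)|\le\tfrac34\sigma(2\eta)|c_n(2\eta)|+C|c_{n+1}(\eta+\tfrac12)|.$$
Outside the interval, $v$ is bounded below. Therefore $s_{n+1}\le\frac34s_n+Ct_{n+1}$. Iterating toward $-\infty$ gives $\sum s_n^2\le C\sum t_n^2$.

The vector $u_n-\mathbf mc_n$ lies in $\ker\mathbf m^*$, and its image under $\mathbf h^*$ is $d_n-\alpha^*c_n$. By (2),
$$\|(E_{n+1}-E_n)f\|\le C(e_n+s_n).$$
Summing the squares, we obtain $\|f\|^2\le CQ(f)$. ∎

**Example.** Let $\phi_0$ be the quadratic B-spline on $[0,3]$, and let
$$\psi(x)=\tfrac12\big[\phi_0(2x)+3\phi_0(2x-1)-3\phi_0(2x-2)-\phi_0(2x-3)\big].$$
This is the spline wavelet of orders $(3,1)$ from [7], up to normalization. Put $\Phi=\sum_k|\hat\phi_0(\cdot+k)|^2$ and $\hat\phi=\Phi^{-1/2}\hat\phi_0$. With $z=e^{-2\pi i\eta}$,
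$$m=\Big(\frac{1+z}2\Big)^3\sqrt{\frac{\Phi(\eta)}{\Phi(2\eta)}},\qquad h=\frac{(1-z)(1+4z+z^2)}4\sqrt{\Phi(\eta)}.$$
Here $\omega$ is $-z^3$ times a positive function, $p=1$, and
$$W(\eta)=(2-\cos2\pi\eta)^2\,\Phi(2\eta)/\Phi(\eta).$$
Substitution shows that $v_0=(1+\kappa\cos2\pi\xi)\Phi$, with $\kappa=(13-\sqrt{153})/8$ and $\lambda=9-4\kappa$. Thus $\rho=(5+\sqrt{153})/8>1$. This wavelet does not generate a Riesz basis, but it does generate a frame.

## The multidimensional case.

Let $A$ be an integer $d\times d$ matrix whose eigenvalues all have modulus greater than one. Put $B=A^*$, $q=|\det A|$, and $\mathbf T=\mathbf R^d/\mathbf Z^d$. Let the integer translates of $\phi=(\phi^1,\dots,\phi^r)$ be an orthonormal basis of $V_0$. Suppose that the spaces $V_n=\{f(A^n\cdot):f\in V_0\}$ increase, with dense union and trivial intersection.

For a row $\psi$ of $L$ functions in $V_1$, set $\psi^\ell_{n,k}=q^{n/2}\psi^\ell(A^n\cdot-k)$. The equations
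$$\hat\phi(B\xi)=\hat\phi(\xi)m(\xi),\qquad\hat\psi(B\xi)=\hat\phi(\xi)h(\xi)$$
define an $r\times r$ filter $m$ and an $r\times L$ filter $h$.

**THEOREM 4.** *With this notation, all three parts of Theorem 1 hold in $L^2(\mathbf R^d)$.*

**Proof.** Each point of $\mathbf T$ has $q$ preimages under $B$. The set $\xi+\mathbf Z^d$ is the disjoint union of the sets $B(\eta_i+\mathbf Z^d)$, and
$$\int_{\mathbf T}\sum_{B\eta=\xi}Y(\eta)\,d\xi=q\int_{\mathbf T}Y.$$
Orthonormality means that $\sum_k\hat\phi(\xi+k)^*\hat\phi(\xi+k)=1$. These facts give (1)–(4) and the partitions $\mathcal D_n$, with $\mathbf Z^d$ in place of $\mathbf Z$. The rest of the proof of Theorem 1 was written for arbitrary $q$ and $r$. ∎

The generators may equally be taken from any $V_n$ with $n\ge1$. Indeed, $V_{n-1}$ is itself the initial space of a multiresolution analysis, of multiplicity $rq^{n-1}$. In particular, for dilation by two on the line, Theorem 4 characterizes all wavelet frames generated by finitely many band-limited functions, and all those generated by finitely many splines with knots in some $2^{-n}\mathbf Z$.
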